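\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cell}{\Delta^*}
\newcommand{\fac}{\operatorname{fac}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\odd}[1]{\langle #1\rangle}
\newcommand{\Nmc}{N_{\mathrm{mc}}}

\title{Revealed Information in Closed Form:\\ The Inequalities and Their Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a distribution of actions be explained by a decision maker who learns something about the state before choosing? Doval, Eilat, Liu, and Zhou show that finitely many inequalities decide this question, but their general system is implicit. We give a closed-form system for every finite decision problem, and we determine how many inequalities are needed. With $I$ states and $J$ actions, the worst-case number is $\Theta(J^{(I-2)\lfloor I/2\rfloor})$ for fixed $I$ and $\Theta(I^{(J^2+J-4)/2})$ for fixed $J$. We also find the order of its logarithm uniformly in $I$ and $J$; for $I=J$ the number is $2^{\Theta(I^2)}$. For monotone and concave decision problems we obtain a smaller system and the corresponding sharp rates, which are attained arbitrarily close to problems with affine utility differences.
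\end{abstract}

\section{Introduction}

Data on choice under uncertainty often record how frequently each action is taken and nothing else. An analyst may know the share of loan applications that a bank approves, reprices, or rejects, without knowing which applicants were creditworthy or what the bank knew about them. Such data still restrict the bank's preferences and prior, because information cannot move beliefs on average.

\citet*{delz}, henceforth DELZ, study these restrictions. Their main theorem shows that the priors compatible with a utility function and an action distribution are the solutions of finitely many linear inequalities, one for each ray in a common refinement of normal fans. The theorem gives neither a formula for these inequalities nor their number. DELZ obtain formulas in three cases: at most three states, affine utility differences, and two-step utility differences. In each case the list is short.

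This paper supplies the formula and the count for arbitrary finite decision problems. Theorem~\ref{thm:closed} gives a system whose coefficients are built from minors of an explicit matrix of payoff differences. It needs no assumption on the utility function or on the action distribution. The key step is that an inconsistency can always be exposed by ranking the actions and considering only deviations that move up the ranking. This removes half of the obedience constraints from every test.

Theorem~\ref{thm:count}, our main result, determines the size of the smallest system in the worst case. Theorem~\ref{thm:mc} gives a formula and a count for the whole class of monotone and concave problems, which contains the affine and two-step cases. For $I\ge3$ states and $J\ge2$ actions, write $m=\min\{I,J\}$ and $\bar m=\max\{I,J\}$. The worst-case numbers of inequalities are as follows.
\begin{center}
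\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\hline
Decision problems & $I$ fixed & $J$ fixed & Logarithm, all $I,J$\\
\hline
All & $\Theta(J^{(I-2)\lfloor I/2\rfloor})$ & $\Theta(I^{(J^2+J-4)/2})$ & $\Theta(m^2\log(2\bar m/m))$\\
Monotone and concave & $\Theta(J^{I-2})$ & $\Theta(I^{2J-3})$ & $\Theta(m\log\bar m)$\\
\hline
\end{tabular}
\end{center}
For each fixed number of actions, our closed-form systems have the optimal order of size. The lower bounds also show that the short lists of DELZ are special. For instance, an arbitrarily small perturbation of affine utility differences can replace $O(I)$ inequalities by order $I^{2J-3}$ of them.

\paragraph{Related Literature}
The closest work is DELZ, whose model and Minkowski-sum representation we adopt. The model rests on \citet{kg} and \citet{bm}. \citet{rehbeck} and \citet{dol} characterize rationalizable choice by the absence of a profitable deviation among a continuum of deviations. Our inequalities have this dual form; the contribution is to identify a finite family that suffices and to show that its order of size cannot be improved. \citet*{vtv} study reduced forms when only the posterior mean matters. Lemma~\ref{lem:rank} is a counterpart for general problems of Lemma~1 in DELZ, which separates upward from downward deviations in monotone and concave problems. It uses an idea familiar in persuasion: a sender with state-independent preferences need not deter deviations that she likes.

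A second literature counts the faces of Minkowski sums. Bounding them through the edge directions of the summands goes back at least to \citet{gs}. \citet{as} give tight bounds in terms of the numbers of vertices of the summands, and \citet*{fhw} do so in terms of facets in dimension three. Those extremal examples choose the summands freely, whereas ours must be best-response regions of one decision problem.

Our lower bounds borrow two devices. One is the sum of polygons with a common axis from \citet{fw}. The other is a polytope with few facets and a large planar projection \citep{az}; Lemma~\ref{lem:shadow} is a variant of the parabolic version of \citet*{bdhm}. We prove the forms that we use. What we add is a way for many such polytopes to share their actions or states inside one decision problem.

\paragraph{Mathematical conventions and definitions}
Vectors in $\R^\Omega$ are identified with functions on $\Omega$, scalars with constant functions, and $p\mu$ is an inner product. Unit vectors are written $e_k$. For a polytope $P$, let $P^p$ be the face on which $p$ is maximal, and let $\fac(P)$ be the number of facets, which is zero if $P$ has at most one point. The \emph{direction space} of $P$ is the span of the differences of its points. A set of beliefs is \emph{full-dimensional} if it has dimension $I-1$. A \emph{lower edge} of a polygon is an edge with outer normal $(t,-1)$ for some slope $t$.

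\section{Model}\label{sec:model}

\paragraph{Consistent marginals}
A decision maker (DM) faces a set $\Omega$ of $I$ states and a set $A$ of $J\ge2$ actions. Action $a$ has payoff vector $u_a\in\R^\Omega$ and is optimal on the \emph{cell}
\[
\cell(a)=\{\mu\in\Delta(\Omega):u_a\mu\ge u_b\mu\text{ for all }b\in A\}.
\]
An action is strictly dominated if its cell is empty. The analyst observes an action distribution $\nu_0\in\Delta(A)$, with support $A_+$.

\begin{definition}[BCE-consistency]\label{def:bce}
A pair $(\mu_0,\nu_0)\in\Delta(\Omega)\times\Delta(A)$ is \emph{BCE-consistent} if some $\pi\in\Delta(A\times\Omega)$ has these marginals and satisfies the obedience constraints
\[
\sum_\omega\pi(a,\omega)[u_a(\omega)-u_b(\omega)]\ge0\qquad\text{for all }a,b\in A.
\]
\end{definition}

The name refers to Bayes correlated equilibrium. Conditioning $\pi$ on the action shows that the set of priors consistent with $\nu_0$ is
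\[
\M(u,\nu_0)=\sum_{a\in A_+}\nu_0(a)\cell(a).
\]
We write $\M$ when the arguments are clear.

\paragraph{Test functions and facets}
When $\M$ is nonempty, $\mu_0\in\M$ if and only if
\begin{equation}\label{eq:support}
p\mu_0\le\sum_{a\in A_+}\nu_0(a)\max_{\mu\in\cell(a)}p\mu
\end{equation}
for every \emph{test function} $p\in\R^\Omega$. For full-dimensional $\M$, the test functions in Theorem~1 of DELZ are the facet normals of $\M$. Every linear description of $\M$ must contain an inequality for each facet. Thus $\fac(\M)$ is both the size of their system and the least possible size, counting any nonnegativity constraints that are needed.

We have $\M^p=\sum_{a\in A_+}\nu_0(a)\cell(a)^p$. The direction space of a polytope is spanned by its edges, and at most two facets share a direction space. These facts give the following standard observation.

\begin{observation}[Edges determine facets]\label{obs:edges}
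If $\M$ is full-dimensional, a nonconstant $p$ is a facet normal if and only if the faces $\cell(a)^p$, $a\in A_+$, together contain $I-2$ edges with linearly independent directions. Whatever the dimension of $\M$, if the cells have at most $L\ge1$ distinct edges in total, then $\fac(\M)\le2L^{I-2}$.
\end{observation}

\section{Closed-form characterization}\label{sec:closed}

\paragraph{Deviations need only go one way}
An inequality $p\mu_0\le q\nu_0$ holds for all consistent pairs exactly when $p\mu\le q_a$ on each cell $\cell(a)$. Duality certifies this with one multiplier for each ordered pair of actions. Half of these multipliers can be set to zero.

\begin{lemma}[Ranking the actions]\label{lem:rank}
Suppose $p\mu\le q_a$ for all $a\in A$ and $\mu\in\cell(a)$. Let $\prec$ be a linear order on $A$ such that $a\prec b$ implies $q_a\le q_b$. Then there are numbers $\lambda_{ab}\ge0$, for $a\prec b$, such that
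\[
p\le q_a+\sum_{b\succ a}\lambda_{ab}(u_b-u_a)\qquad\text{for all }a\in A.
\]
\end{lemma}

In words, if the DM would abandon $a$ for a lower-ranked action, then her belief already satisfies a bound at least as tight as $q_a$. Only upward deviations need to be ruled out. All proofs are in Appendix~\ref{app}.

\paragraph{The inequalities}
Fix a linear order $\prec$ on $A$ with top element $\bar a$. Consider vectors
\[
\theta=\big((s_a)_{a\ne\bar a},(\lambda_{ab})_{a\prec b}\big)\in\R^{E+1},
\qquad E=\frac{J^2+J-4}{2}.
\]
With the convention $s_{\bar a}=0$, define
\begin{equation}\label{eq:scores}
\ell_a^\theta=-s_a+\sum_{b\succ a}\lambda_{ab}(u_b-u_a),
\qquad p^\theta(\omega)=\min_{a\in A}\ell_a^\theta(\omega).
\end{equation}
Let $H_\prec$ be the matrix with $E+1$ columns and the following rows: the $E+1$ unit vectors and, for each state $\omega$ and pair $a\prec b$, the coefficient vector of the linear form $\theta\mapsto\ell_a^\theta(\omega)-\ell_b^\theta(\omega)$. Each entry is $0$, $\pm1$, or a payoff difference. For a set $R$ of $E$ rows, define $\theta(R)\in\R_+^{E+1}$ by
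\[
\theta(R)_k=\big|\det(\text{rows $R$ of $H_\prec$, with column $k$ deleted})\big|.
\]

\begin{theorem}[Closed form for every decision problem]\label{thm:closed}
The pair $(\mu_0,\nu_0)\in\Delta(\Omega)\times\Delta(A)$ is BCE-consistent if and only if
\begin{equation}\label{eq:test}
\sum_{\omega\in\Omega}\mu_0(\omega)p^\theta(\omega)+\sum_{a\in A}\nu_0(a)s_a\le0
\end{equation}
holds for every linear order $\prec$ and every $\theta=\theta(R)$, where $R$ is a set of $E$ rows of $H_\prec$.
\end{theorem}

The coefficients in \eqref{eq:test} depend on $u$ alone, so one system serves for all action distributions. Dominated actions, duplicate actions, and lower-dimensional cells are allowed. The system has at most
\begin{equation}\label{eq:size}
J!\binom{I\binom J2+E+1}{E}
\end{equation}
inequalities, which is $O(I^E)$ for fixed $J$.

The theorem also identifies the test functions of DELZ. When $\M$ is full-dimensional, each of them is some $p^{\theta(R)}$ or some $-e_\omega$, up to positive scaling and an additive constant. Observation~\ref{obs:edges} says exactly which of these vectors occur.

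\begin{example}[Matching four states]
Let $\Omega=A=\{1,2,3,4\}$ and $u_a=e_a$. None of the closed forms in DELZ applies. Take $4\prec3\prec2\prec1$ and the $E=8$ rows that express
\[
\lambda_{32}=\lambda_{43}=0,\quad
\ell_1(1)=\ell_2(1)=\ell_3(1)=\ell_4(1),\quad
\ell_2(2)=\ell_3(2)=\ell_4(2),\quad
\ell_3(3)=\ell_4(3).
\]
Up to scale, $(s_2,s_3,s_4)=(\lambda_{21},\lambda_{31},\lambda_{41})=(1,2,4)$ and $\lambda_{42}=2$. Hence $p^\theta=(0,-2,-4,-10)$, and \eqref{eq:test} reads
\[
\nu_0(2)+2\nu_0(3)+4\nu_0(4)\le2\mu_0(2)+4\mu_0(3)+10\mu_0(4).
\]
On $\cell(3)$, the function $p^\theta$ is maximal along the edge joining the uniform beliefs on $\{1,3\}$ and $\{1,2,3\}$. On $\cell(4)$, it is maximal along the edge joining the uniform beliefs on $\{1,2,4\}$ and $\Omega$. By Observation~\ref{obs:edges}, the inequality is indispensable whenever actions $3$ and $4$ are both played.
\end{example}

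\section{The number of inequalities}\label{sec:count}

Let $N(I,J)$ be the largest value of $\fac(\M(u,\nu_0))$ over all problems with $I$ states and $J$ actions and all $\nu_0$. Recall that $E=(J^2+J-4)/2$, and put $\kappa=(I-2)\lfloor I/2\rfloor$.

\begin{theorem}[Size of the minimal system]\label{thm:count}
Let $I\ge3$ and $J\ge2$.
\begin{enumerate}
\item[(a)] If $J\ge I$, then
\[
\Big(\frac{J}{18I}\Big)^{\kappa}\le N(I,J)\le\Big(\frac{150J}{I}\Big)^{\kappa}.
\]
\item[(b)] If $I\ge J^2$, then
\[
\Big\lfloor\frac{I-J^2}{E}\Big\rfloor^{E}\le N(I,J)\le(11I)^{E}.
\]
\item[(c)] There are absolute constants $c,C>0$ such that, for all $I$ and $J$,
\[
c\,m^2\log\frac{2\bar m}{m}\le\log N(I,J)\le C\,m^2\log\frac{2\bar m}{m},
\]
where $m=\min\{I,J\}$ and $\bar m=\max\{I,J\}$.
\end{enumerate}
For a suitable $\nu_0$, each lower bound holds on a nonempty open set of utility functions for which $\M(u,\nu_0)$ is full-dimensional.
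\end{theorem}

With three states the worst case is linear in $J$. With four, five, and six states it has order $J^4$, $J^6$, and $J^{12}$. With two actions it is linear in $I$, but with three and four actions it has order $I^4$ and $I^8$. Part (b) shows that the exponent in \eqref{eq:size} is the best possible.

\paragraph{Where the exponents come from}
For fixed $I$, the cells have $O(J^{\lfloor I/2\rfloor})$ edges, and a facet of $\M$ is determined by $I-2$ of them. For the lower bound we build $I-2$ groups of cells, each with that order of edges, so that any choice of one designated edge per group yields a facet. The groups share most of the actions that bound them. This sharing is what makes the constants in (a) independent of $I$.

For fixed $J$, Lemma~\ref{lem:rank} leaves a test function with $E$ degrees of freedom. Each can be pinned down by a tie $\ell_a^\theta(\omega)=\ell_b^\theta(\omega)$ at one state. We construct $E$ clusters of states so that any choice of one tie per cluster yields a facet. Part (c) requires a third construction, in which many cells share most of their states.

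\begin{remark}[Interpretation]
A given pair $(\mu_0,\nu_0)$ can always be checked by the linear program in Definition~\ref{def:bce}. Theorem~\ref{thm:count} measures the cost of eliminating the unobserved joint distribution from that program. It is not a computational hardness result.
\end{remark}

\begin{remark}[The constant in part (b)]\label{rem:constant}
One might expect the mirror image of (a), namely $N(I,J)\ge(cI/J)^E$ for all $I\ge J$ with an absolute $c>0$. This is false. Inequality \eqref{eq:middle} below gives $\log N(I,J)\le(\frac12+o(1))E\log(I/J)$ when $I=\lfloor J^{3/2}\rfloor$ and $J\to\infty$. We do not determine how the best constant in (b) depends on $J$, nor the exact value of $N(I,J)$.
\end{remark}

\section{Monotone and concave decision problems}\label{sec:mc}

Let $\Omega=\{1,\dots,I\}$ and $A=\{1,\dots,J\}$, and write $d_j=u_{j+1}-u_j$.

\begin{definition}[DELZ, Assumption 1]
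The problem is \emph{monotone and concave} if $d_j(\omega)$ is increasing in $\omega$ and decreasing in $j$, and no belief $\mu$ has $d_{j-1}\mu=d_j\mu=0$ for any $j$.
\end{definition}

For this class, Lemma~1 of DELZ reduces \eqref{eq:support} to an infinite family of monotone test functions. They reduce that family to $2I$ members under affine differences, such as $d_j(\omega)=\omega-c_j$, and to $2(J-1)$ members under two-step differences. The next theorem needs neither assumption. Let $\Nmc(I,J)$ be the analogue of $N(I,J)$ for monotone and concave problems.

\begin{theorem}[Monotone and concave problems]\label{thm:mc}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose the problem is monotone and concave and no action in $A_+$ is strictly dominated. Then Theorem~\ref{thm:closed} holds with only the natural order on $A$ and its reverse, and with only the coordinates $\lambda_{ab}$ for which $|a-b|=1$. Thus $\theta$ has $2J-2$ coordinates and $R$ has $2J-3$ rows.
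\item[(b)] For $I\ge3$ and $J\ge2$,
\begin{align*}
\Big\lfloor\frac{J-1}{I-2}\Big\rfloor^{I-2}
&\le\Nmc(I,J)\le2\Big(J\binom{I+2}{4}\Big)^{I-2},\\
\Big\lfloor\frac{I-1}{2J-3}\Big\rfloor^{2J-3}
&\le\Nmc(I,J)\le I+2\binom{I\binom J2+2J-2}{2J-3},
\end{align*}
and $\log\Nmc(I,J)=\Theta(m\log\bar m)$ with absolute constants. Each lower bound is attained arbitrarily close to a problem with $d_j(\omega)=\omega-c_j$.
\end{enumerate}
\end{theorem}

Under affine differences, all the functions $\ell_j^\theta$ are affine in one common function of the state. Two of them that agree at two states with different payoff differences must then coincide. After a small perturbation they can tie at two chosen states and differ elsewhere, and each such choice produces a new facet.

\appendix
\section{Omitted proofs}\label{app}

\subsection{Omitted proofs from Section~\ref{sec:closed}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
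Fix $a$ and a belief $\mu$ with $u_a\mu\ge u_b\mu$ for all $b\succ a$. Some action $c\preceq a$ is optimal at $\mu$, so $p\mu\le q_c\le q_a$. By homogeneity, $(q_a-p)x\ge0$ on the cone
\[
\{x\in\R_+^\Omega:(u_a-u_b)x\ge0\text{ for all }b\succ a\}.
\]
This is also true when the cone is $\{0\}$. By Farkas' lemma, $q_a-p\ge\sum_{b\succ a}\lambda_{ab}(u_a-u_b)$ for some $\lambda_{ab}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
If $\pi$ is as in Definition~\ref{def:bce} and $\theta\ge0$, then
\[
p^\theta\mu_0\le\sum_{a,\omega}\pi(a,\omega)\ell_a^\theta(\omega)\le-\sum_a\nu_0(a)s_a.
\]
This proves necessity.

For sufficiency, note that the consistent pairs form the convex hull of $\{(\mu,e_a):a\in A,\ \mu\in\cell(a)\}$. If $(\mu_0,\nu_0)$ is not consistent, strict separation gives $(p,q)$ with $p\mu\le q_a$ on each cell $\cell(a)$ and $p\mu_0>q\nu_0$. Here the separating constant has been absorbed into $q$. Apply Lemma~\ref{lem:rank}, subtract $q_{\bar a}$ from both $p$ and $q$, and set $s_a=-q_a\ge0$. We obtain a point of the cone
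\[
D_\prec=\{(p,\theta)\in\R^\Omega\times\R_+^{E+1}:p\le\ell_a^\theta\text{ for all }a\}
\]
at which the linear function $\Phi(p,\theta)=p\mu_0+\sum_a\nu_0(a)s_a$ is positive. This polyhedral cone contains no line, so $\Phi$ is positive on one of its extreme rays. Let $(p,\theta)$ now generate that ray.

We have $\theta\ne0$, since otherwise $p\le0$ and $\Phi\le0$. We also have $p=p^\theta$. Indeed, if $p(\omega)<p^\theta(\omega)$, both points $(p\pm\varepsilon e_\omega,\theta)$ lie in $D_\prec$ for small $\varepsilon$, contradicting extremality.

Let $\theta'$ be annihilated by every row of $H_\prec$ that annihilates $\theta$. Define $p'(\omega)=\ell_a^{\theta'}(\omega)$, where $a$ minimizes $\ell_a^\theta(\omega)$. By the choice of $\theta'$, it does not matter which minimizer is used. Every constraint of $D_\prec$ that binds at $(p,\theta)$ holds with equality at $(p',\theta')$. By extremality, $\theta'$ is a multiple of $\theta$.

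The rows annihilating $\theta$ therefore have rank $E$. Let $R$ consist of $E$ independent ones. By Cramer's rule, $\theta$ is a nonzero multiple of their vector of signed maximal minors. Since $\theta\ge0$, it is a positive multiple of $\theta(R)$. Hence \eqref{eq:test} fails at $\theta(R)$.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:count}}

\paragraph{Facts about polytopes}
Convergence of sets is in the Hausdorff metric.
\begin{enumerate}
\item[(P1)] A polytope of dimension $d\ge2$ with at most $n$ facets has at most $2\binom{n}{\lfloor d/2\rfloor}$ vertices and at most $d\binom{n}{\lfloor d/2\rfloor}$ edges.

This follows from the Upper Bound Theorem \citep{mcmullen}. Both numbers are maximized by the polar of a cyclic polytope, which is simple and has $\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}$ vertices.

\item[(P2)] If polytopes $P_k\subset\R^d$ converge to a $d$-dimensional polytope $P$, then $\fac(P_k)\ge\fac(P)$ for all large $k$.

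To see this, place the origin in the interior of $P$. The polars converge, and a limit of polytopes with at most $L$ vertices has at most $L$ vertices.

\item[(P3)] The solution set, within a fixed simplex, of finitely many affine inequalities is continuous in their coefficients whenever some point of the simplex satisfies all of them strictly.

Indeed, limits of solutions are solutions, and the strict solutions are dense in the solution set and survive perturbation.

\item[(P4)] If a polygon $Y\subset\R^2$ has at least $L$ lower edges, then $\sum_{k=1}^h\{xe_k+ze_{h+1}:(x,z)\in Y\}$ has dimension $h+1$ and at least $L^h$ facets.

Indeed, for any slopes $t_1,\dots,t_h$ of lower edges, the vector $(t_1,\dots,t_h,-1)$ is maximized on a sum of $h$ segments with independent directions.
\end{enumerate}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:count}]
We use $\binom nk\le(\mathrm{e}n/k)^k$ throughout.

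\emph{Part (a).} For $L$ larger than every payoff, the set
\[
\{(\mu,t):\mu\in\Delta(\Omega),\ u_a\mu\le t\le L\text{ for all }a\}
\]
is an $I$-dimensional polytope with at most $I+J+1\le3J$ facets. Its face $\{t=u_a\mu\}$ projects bijectively onto $\cell(a)$. Put $h=\lfloor I/2\rfloor$, so that $h\ge I/3$ and $I\le3^h$. By (P1), the cells have at most $I\binom{3J}{h}\le(75J/I)^h$ distinct edges. Observation~\ref{obs:edges} gives $N(I,J)\le2(75J/I)^\kappa\le(150J/I)^\kappa$.

\emph{Part (b).} By Theorem~\ref{thm:closed}, $\fac(\M)$ is at most $I$ plus the number in \eqref{eq:size}. Since $\binom J2\le E$ and $J!\le2^{\binom J2}$,
\[
N(I,J)\le I+\big(2\mathrm{e}(I+2)\big)^E\le I+(10I)^E\le(11I)^E.
\]

\emph{Part (c).} For $J\ge I$, use (a). For $I\ge J^2$, use (b) and $I\le(I/J)^2$. It remains to treat $J\le I\le J^2$. The proof of Theorem~\ref{thm:closed} shows that one inequality for each extreme ray of each cone $D_\prec$ suffices. A cross-section of $D_\prec$ is a polytope of dimension $I+E$ with at most $IJ+E+1\le2IJ$ facets. Since $\lfloor(I+E)/2\rfloor\ge J^2/4$, (P1) gives
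\begin{equation}\label{eq:middle}
N(I,J)\le I+2\,J!\,(22I/J)^{(I+E)/2}.
\end{equation}
As $I+E\le2J^2$, the logarithm of the right-hand side is $O(J^2\log(2I/J))$.
\end{proof}

\paragraph{Strict pairs}
Call $(u,\nu_0)$ \emph{strict} if each action in $A_+$ is the unique best response to some belief. Then $\M$ is full-dimensional. By (P2) and (P3), small perturbations of $u$ preserve strictness and do not reduce $\fac(\M)$. It therefore suffices to prove the lower bounds for $N^\circ(I,J)$, the maximum of $\fac(\M)$ over strict pairs.

A full-dimensional polytope of beliefs has at least $I$ facets, so $N^\circ(I,J)\ge I$. Moreover, $N^\circ$ is nondecreasing in both arguments. Adding an action that is worse than all others in every state leaves $\M$ unchanged. Adding a state makes the old $\M$ a face of the new one, and a face has no more facets than the polytope itself. Both operations preserve strictness.

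\paragraph{Many actions}
Fix integers $n\ge2$ and $r\ge1$. Write $\odd j\in\{0,1\}$ for the parity of an integer $j$. Let $\phi_i(c)$ be the distance from $c$ to $2n^{i-1}\mathbb Z$. The map $\phi_i$ is $1$-Lipschitz, takes values in $[0,n^{i-1}]$, and sends $jn^{i-1}$ to $\odd j n^{i-1}$. Between consecutive multiples of $n^{i-1}$ it has the form $\pm c+\text{integer}$, so it preserves distance to $\mathbb Z$.

On $\R^{2r}$, with coordinates $x_1,y_1,\dots,x_r,y_r$, put $Q_i(c)=y_i-2cx_i+c^2$ for $i\ge1$, and put $Q_0\equiv0$. \emph{Block $i$} consists of the $n+1$ affine inequalities
\[
Q_i(jn^{i-1})\ge Q_{i-1}(\odd j n^{i-1}),\qquad j=0,\dots,n.
\]
Let $P$ be defined by blocks $1,\dots,r$ together with $x_r\ge0$ and $y_r\le n^{2r}$.

\begin{lemma}[A large projection]\label{lem:shadow}
The set $P$ is bounded, and some point satisfies all of its inequalities strictly. Its projection on $(x_r,y_r)$ is
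\[
\{(x,y):0\le x\le n^r,\ \gamma(x)\le y\le n^{2r}\},
\qquad\gamma(x)=\max_{c\in\{0,\dots,n^r\}}(2cx-c^2).
\]
This polygon has lower edges of slopes $2c$ for $c=0,\dots,n^r$.
\end{lemma}

\begin{proof}
For $i\ge2$, the function $c\mapsto Q_i(c)-Q_{i-1}(\phi_i(c))$ is affine between consecutive multiples of $n^{i-1}$, because its quadratic terms cancel. By block $i$, it is nonnegative on $[0,n^i]$. Starting from block $1$, induction gives $Q_i(c)\ge0$ on $P$ for every integer $c\in[0,n^i]$. For $i=r$ this says $y_r\ge\gamma(x_r)$, which also forces $x_r\le n^r$.

Conversely, take $x_r\in[0,n^r]$ and let $\delta$ be its distance to $\mathbb Z$. Set $x_{i-1}=\phi_i(x_i)$ and $y_i=x_i^2-\delta^2$, so that $Q_i(c)=(x_i-c)^2-\delta^2$. Block $1$ holds because $x_1$ has distance $\delta$ to $\mathbb Z$. The other blocks hold because $\phi_i$ is $1$-Lipschitz. Here $y_r=\gamma(x_r)$, and raising $y_r$ preserves all blocks. This identifies the projection.

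For $i\ge2$ and $c\in\{0,n^{i-1}\}$ we have $0\le Q_{i-1}(c)\le Q_i(c)$ on $P$. Bounds on $(x_i,y_i)$ thus give bounds on $(x_{i-1},y_{i-1})$, so $P$ is bounded. Finally, the point with $x_i=0$ and $y_i=i\eta$ satisfies all blocks strictly for $\eta>0$. Take $\eta$ small and increase $x_r$ slightly.
\end{proof}

\begin{proposition}\label{prop:actions}
For $I\ge3$ and $n\ge2$, we have $N^\circ(I,9nI)\ge n^\kappa$.
\end{proposition}

\begin{proof}
Let $d=I-1$ and $r=\lfloor d/2\rfloor$.

\emph{Step 1: a polytope $C\subset\R^d$ cut into pieces.}
If $d=2r$, let $C=P$ be the only piece, write $z$ for the coordinate $y_r$, and set $v_0=0$. If $d=2r+1$, let $z$ be an additional coordinate. Put $h=1+x_r/n$, and let $C$ be the subset of $P\times\R$ on which $0\le z-y_r\le nh$. Its pieces are
\[
C_j=C\cap\{jh\le z-y_r\le(j+1)h\},\qquad j=0,\dots,n-1.
\]
Because $h>0$, the piece $C_j$ is the part of $C$ on which $v_j=\sum_{t=1}^j(z-y_r-th)$ is largest among $v_0,\dots,v_{n-1}$. The projection of $C_j$ on $(x_r,z)$ has lower slopes $2c+j/n$, and these are distinct for distinct pairs $(c,j)$.

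In either case, let $Y$ be the Minkowski sum of the projections of the pieces on $(x_r,z)$. It has at least $n^{\lfloor I/2\rfloor}$ lower edges. Each piece contains a point at which all inequalities of $C$ are strict and its own $v_j$ is uniquely largest.

\emph{Step 2: copies whose sum has many facets.}
For each of the $d-1$ coordinates $k\ne z$, let $T_k$ be the invertible linear map that multiplies $x_r$ and $z$ by $K$ and then interchanges the coordinates $x_r$ and $k$. As $K\to\infty$,
\[
K^{-1}\sum_{k,j}T_kC_j\longrightarrow\sum_k\{xe_k+te_z:(x,t)\in Y\}.
\]
By (P4), the limit has dimension $d$ and at least $n^\kappa$ facets. By (P2), we can fix $K$ so that $\sum_{k,j}T_kC_j$ has at least $n^\kappa$ facets. Translating the summands does not affect this number.

\emph{Step 3: the copies share most inequalities.}
Let $G_0$ consist of blocks $1,\dots,r-1$, which involve only the coordinates $x_i,y_i$ with $i<r$. If $k$ is not among these coordinates, $T_k$ leaves $G_0$ unchanged.

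If $k\in\{x_i,y_i\}$ with $i<r$, then $T_k$ leaves unchanged every block of $G_0$ other than $i$ and $i+1$. Translate $T_kC$ by adding $L$ to $y_i$ and $2L$ to each of $y_{i+1},\dots,y_{r-1}$. Block $t$ depends on the $y$-coordinates only through $y_t-y_{t-1}$, with $y_0=0$. The translation therefore adds slack $L$ to block $i$, and to block $i+1$ if that block is in $G_0$. It does not affect the rest of $G_0$. For large $L$, the translated copy satisfies these one or two original blocks strictly.

In all cases, a translate $C^k$ of $T_kC$ is defined by $G_0$ and a set $G_k$ of at most $3n+7$ further inequalities. These are the images of at most three blocks and at most four bounds. Since $z$ does not occur in $G_0$, we may also translate along $z$ so that the copies have disjoint ranges of $z$. Let $C^k_j$ and $v^k_j$ be the corresponding pieces and affine functions. Each $C^k_j$ has a point at which all of $G_0\cup G_k$ is strict and $v^k_j$ is uniquely largest.

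\emph{Step 4: the decision problem.}
Number the copies in increasing order of $z$, and choose $z_l$ in the gap between copies $l$ and $l+1$. Put $\psi_k=\sum_{l<k}(z-z_l)$. Then $\psi_k>\psi_{k'}$ on $C^k$ for all $k'\ne k$.

Identify $\Delta(\Omega)$ affinely with a simplex that contains all copies in its interior. Every affine function on $\R^d$ is then the expected payoff of some payoff vector. Write each inequality as $g\le0$, and introduce actions with payoffs
\[
\psi_k+\varepsilon^2v^k_j\quad\text{for each piece},\qquad
\psi_k+\varepsilon g\quad\text{for }g\in G_k,\qquad
g/\varepsilon\quad\text{for }g\in G_0.
\]
The cell of the action attached to $C^k_j$ is defined by
\[
v^k_j\ge v^k_{j'}\ \ (j'\ne j),\qquad
g\le\varepsilon v^k_j\ \ (g\in G_k),\qquad
g\le\varepsilon\psi_k+\varepsilon^3v^k_j\ \ (g\in G_0),
\]
and by inequalities whose coefficients tend to those of $\psi_k\ge\psi_{k'}$, $k'\ne k$. At $\varepsilon=0$ this system defines $C^k_j$ and has a strict solution. By (P3), the cell converges to $C^k_j$ as $\varepsilon\downarrow0$.

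Let $\nu_0$ be uniform on the actions attached to pieces. For small $\varepsilon$ the pair is strict, and $\fac(\M)\ge n^\kappa$ by (P2). The number of actions is at most
\[
(r-1)(n+1)+(d-1)(4n+7)\le(I-2)(5n+8)\le9nI.\qedhere
\]
\end{proof}

\paragraph{Many states}
The next lemma certifies facets. We use it again for Theorem~\ref{thm:mc}.

\begin{lemma}[Certifying a facet]\label{lem:cert}
Let $\M$ be full-dimensional and let $A'\subset A_+$ be nonempty. For each $a\in A'$, fix $T_a\subset A\setminus\{a\}$ and a function $\ell_a=q_a+\sum_{b\in T_a}\lambda_{ab}(u_b-u_a)$ with all $\lambda_{ab}\ge0$. Put
\[
p=\min_{a\in A'}\ell_a,\qquad
S_a=\{\omega:\ell_a(\omega)=p(\omega)\},\qquad
V_a=\spn\big(\{1\}\cup\{u_b-u_a:b\in T_a\}\big).
\]
Suppose $p$ is nonconstant and the following hold.
\begin{enumerate}
\item[(i)] For each $a\in A'$, some belief with support exactly $S_a$ has best-response set exactly $\{a\}\cup T_a$.
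\item[(ii)] Every $p'\in\R^\Omega$ that agrees on each $S_a$ with some member of $V_a$ lies in $\spn\{1,p\}$.
\end{enumerate}
Then $\M^p$ is a facet, and this facet determines $S_a$ for each $a\in A'$.
\end{lemma}

\begin{proof}
On $\cell(a)$ we have $p\mu\le\ell_a\mu\le q_a$, with equality at the belief $\mu_a$ from (i). Hence $S_a$ is the union of the supports of the beliefs in $\cell(a)^p$.

If $x$ is supported on $S_a$ and orthogonal to $V_a$, then $\mu_a\pm\eta x\in\cell(a)^p$ for small $\eta$. A function $p'$ that is constant on $\M^p$ is constant on $\cell(a)^p$, so it is orthogonal to all such $x$. It therefore agrees on $S_a$ with a member of $V_a$. By (ii), the functions constant on $\M^p$ form the two-dimensional space $\spn\{1,p\}$, so $\M^p$ has dimension $I-2$. A facet determines $p$ up to positive scaling and an additive constant, and hence determines each $\cell(a)^p$.
\end{proof}

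\begin{proposition}\label{prop:states}
For $J\ge2$ and $n\ge1$, we have $N^\circ(J^2+nE,J)\ge n^E$.
\end{proposition}

\begin{proof}
Let $A=\{1,\dots,J\}$ with its natural order, and let $\nu_0$ be uniform. States will be labelled points $x\in\R^{J-1}$, with $u_a(x)=x_a$ and $x_J=0$. Formula \eqref{eq:scores} defines $\ell_a^\theta$ as an affine function on $\R^{J-1}$, and these functions determine $\theta$. Let $\theta^0$ have $s_a=J-a$ and all $\lambda_{ab}=1$, and write
\[
\ell_a^0(x)=a-J+\sum_{b>a}(x_b-x_a).
\]

\emph{Anchors.}
Let $g^a\in\R^{J-1}$ have coordinates $-J$ in positions $b<a$ and $0$ elsewhere. At a belief with mean $g^a$, the best responses are exactly $a,\dots,J$. We have $\ell_b^0(g^a)=b-J$ for $b\ge a$ and $\ell_b^0(g^a)>0$ for $b<a$. Thus $\ell_a^0$ is the unique minimum near $g^a$. In that neighborhood, choose a simplex with $g^a$ in its interior. Its $J$ vertices are states, called the anchors of $a$.

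The pair is strict. Action $a<J$ is uniquely optimal at a belief with mean $g^a+\eta e_a$ for small $\eta>0$, and action $J$ is uniquely optimal at mean $g^J$.

\emph{Ties.}
The map $x\mapsto(\ell_a^0(x))_{a<J}$ is an affine bijection, because its linear part is triangular with nonzero diagonal. For $a<b$, the set
\[
W_{ab}=\{x:\ell_a^0(x)=\ell_b^0(x),\ \ell_a^0(x)<\ell_c^0(x)\text{ for all }c\ne a,b\}
\]
is therefore a nonempty relatively open subset of a hyperplane.

Suppose $\ell_a^\theta=\ell_b^\theta$ on $W_{ab}$ for all $a<b$. Taking $b=J$ gives $\ell_a^\theta=t_a\ell_a^0$ for some scalar $t_a$. For $a<b<J$ we have $\ell_a^0=\ell_b^0<0$ on $W_{ab}$, so $t_a=t_b$. Hence $\theta$ is a multiple of $\theta^0$. It follows that there are pairs $a_k<b_k$ and points $y^k\in W_{a_kb_k}$, for $k=1,\dots,E$, such that the forms $\theta\mapsto\ell_{a_k}^\theta(y^k)-\ell_{b_k}^\theta(y^k)$ are linearly independent.

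Add the $nE$ states $y^{k,c}=y^k+\varepsilon ce_{a_k}$, for $c=1,\dots,n$.

\emph{Facets.}
Fix $\mathbf c\in\{1,\dots,n\}^E$. For small $\varepsilon>0$, the equations
\begin{equation}\label{eq:ties}
\ell_{a_k}^\theta(y^{k,c_k})=\ell_{b_k}^\theta(y^{k,c_k}),\qquad k=1,\dots,E,
\end{equation}
have a one-dimensional solution space, spanned by a vector $\theta(\mathbf c)$ that tends to $\theta^0$ as $\varepsilon\to0$. Take $\varepsilon$ so small that three things hold for every $\mathbf c$. The vector $\theta(\mathbf c)$ is positive. Only $a$ attains the minimum in $p=p^{\theta(\mathbf c)}$ at the anchors of $a$. Only $a_k$ or $b_k$ can attain it at the states $y^{k,c}$.

Apply Lemma~\ref{lem:cert} with $A'=A$ and $T_a=\{b:b>a\}$. The function $p$ is zero at the anchors of $J$ and negative at the other anchors, so it is nonconstant. Condition (i) holds because $g^a$ is interior to the convex hull of $S_a$.

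For (ii), any such $p'$ agrees on each $S_a$ with $\beta+\ell_a^{\theta'}$, for one scalar $\beta$ and one $\theta'\in\R^{E+1}$. Since $y^{k,c_k}\in S_{a_k}\cap S_{b_k}$, the vector $\theta'$ solves \eqref{eq:ties}. It is thus a multiple of $\theta(\mathbf c)$, and $p'\in\spn\{1,p\}$.

Finally, $\ell_{a_k}^{\theta(\mathbf c)}-\ell_{b_k}^{\theta(\mathbf c)}$ is strictly decreasing in $x_{a_k}$. So $c_k$ is the only $c$ with $y^{k,c}\in S_{a_k}\cap S_{b_k}$, and different vectors $\mathbf c$ give different facets.
\end{proof}

\paragraph{Comparable numbers of states and actions}
The last construction uses the linear programming dual of the blocks in Lemma~\ref{lem:shadow}, so that inequalities become states. We verify it directly.

\begin{proposition}\label{prop:middle}
For $r\ge2$ and $n\ge2$, we have $N^\circ(3rn,7r)\ge n^{r^2}$.
\end{proposition}

\begin{proof}
The states are the pairs $(i,j)$ with $1\le i<r$, the triples $(r,j,k)$ with $1\le k\le r$, and one more state $\omega^*$. Throughout, $j\in\{0,\dots,n\}$. There are $I=(2r-1)(n+1)+1\le3rn$ states. Write $\mu(r,j)=\sum_k\mu(r,j,k)$.

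\emph{Step 1: polytopes with large projections.}
Let $F_k$ consist of $\omega^*$ and all $(r,j,k')$ with $k'\ne k$. Let $Z_k$ be the set of beliefs with $\mu(F_k)=0$ that satisfy, for $i=2,\dots,r$,
\begin{equation}\label{eq:links}
\sum_j\mu(i-1,j)=\sum_j\mu(i,j),\qquad
\sum_jj\,\mu(i-1,j)=n\sum_j\odd j\,\mu(i,j).
\end{equation}
For $\mu\in Z_k$, each $r\mu(i,\cdot)$ is a probability distribution. Denote its expectation and variance by $\mathbb E_i$ and $\Var_i$, and put $c_i=n^{i-1}\mathbb E_i[j]$. The second equation in \eqref{eq:links} says $c_{i-1}=n^{i-1}\mathbb E_i[\odd j]$.

Define linear functions on $\R^\Omega$ by
\[
\beta_k\mu=rn^{r-1}\sum_jj\,\mu(r,j,k),\qquad
\alpha\mu=r\sum_jj^2\mu(1,j)+r\sum_{i=2}^rn^{2(i-1)}\sum_j(j^2-\odd j^2)\mu(i,j).
\]
On $Z_k$ we have $\beta_k\mu=c_r$ and $\beta_{k'}\mu=0$ for $k'\ne k$. The squared means telescope, so
\[
\alpha\mu-c_r^2=\Var_1[j]+\sum_{i=2}^rn^{2(i-1)}\big(\Var_i[j]-\Var_i[\odd j]\big)\ge0.
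\]
The inequality holds because $j\mapsto\odd j$ is $1$-Lipschitz on the integers.

Equality is attained for each integer $c_r\in[0,n^r]$. For $i=r,\dots,2$, take the distribution on two consecutive integers with mean $c_i/n^{i-1}$. Its two variances agree, and $c_{i-1}=\phi_i(c_i)$ is an integer in $[0,n^{i-1}]$. For $i=1$, take the point mass at $c_1$.

The image of $Z_k$ under $(\beta_k,\alpha)$ is thus a polygon, the same for all $k$, that lies above a parabola and touches it at $n^r+1$ points. It has at least $n^r$ lower edges. Put $\Pi=(\beta_1,\dots,\beta_r,\alpha)$ and $Z=\sum_kZ_k$. By (P4), $\Pi Z$ has dimension $r+1$ and at least $n^{r^2}$ facets.

\emph{Step 2: the decision problem.}
Fix a full-support belief $\mu^*$ with $\mu^*(\omega^*)=3/4$, and a large number $L$. Introduce the following $7r-1$ actions:
\begin{enumerate}
\item two actions with expected payoffs $\pm g\mu$, for each equation $g\mu=0$ in \eqref{eq:links};
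\item an action $a_k$ with expected payoff $-\mu(F_k)$, for $k=1,\dots,r$;
\item an action $a_0$ with expected payoff $L(\mu(\omega^*)-\frac12)$;
\item two actions with expected payoffs $L(\mu(\omega^*)-\frac12)\pm\xi(\mu-\mu^*)$, for each coordinate $\xi$ of $\Pi$.
\end{enumerate}
The best action of type 1 pays at least $0$, with equality exactly when \eqref{eq:links} holds. For large $L$, the actions of types 3 and 4 have negative payoffs whenever $\mu(\omega^*)=0$. Hence $\cell(a_k)=Z_k$ for $k\ge1$.

The actions of type 4 confine $W=\cell(a_0)$ to the beliefs with $\Pi\mu=\Pi\mu^*$. For large $L$, the set $W$ contains all such beliefs near $\mu^*$. Its direction space is therefore the kernel of $\Pi$ on $\{x:\sum_\omega x(\omega)=0\}$. By Step 1, $\Pi$ maps this hyperplane onto $\R^{r+1}$, so $\dim W=I-r-2$ and $\dim(W+Z)=I-1$.

Let $v$ be a facet normal of $\Pi Z$, and put $p=\Pi^{\mathsf T}v$. Then $(W+Z)^p=W+Z^p$ has dimension $(I-r-2)+r=I-2$. Different facets of $\Pi Z$ give faces with different images under $\Pi$. For $\nu_0$ uniform on $a_0,\dots,a_r$, the set $\M$ is thus full-dimensional and has at least $n^{r^2}$ facets.

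\emph{Step 3: strictness.}
Add $\eta>0$ to the payoffs of $a_0,\dots,a_r$. Then $a_k$ is uniquely optimal on $Z_k$ for $k\ge1$, and $a_0$ is uniquely optimal at $\mu^*$. As $\eta\downarrow0$, the cells of these actions are nested compact sets that decrease to the original cells, so they converge to them. By (P2), the bound persists for small $\eta$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:count}]
Part (a) is trivial if $J<18I$. Otherwise apply Proposition~\ref{prop:actions} with $n=\lfloor J/(9I)\rfloor\ge\max\{2,J/(18I)\}$. Part (b) follows from Proposition~\ref{prop:states} and monotonicity of $N^\circ$.

For (c), first let $I\ge J$. If $J\ge14$, take $r=\lfloor J/7\rfloor\ge J/14$ and $n=\lfloor I/(3r)\rfloor\ge\max\{2,I/J\}$. Then $n^2\ge2I/J$, and Proposition~\ref{prop:middle} gives
\[
N^\circ(I,J)\ge(2I/J)^{J^2/392}.
\]
If $J<14$, the same bound follows from $N^\circ(I,J)\ge I\ge2I/J$.

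Now let $J\ge I$. If $J<36I$, then $N^\circ(I,J)\ge N^\circ(I,I)\ge2^{I^2/392}$, which suffices because $2J/I<72$. If $J\ge36I$, use (a) together with $J/(18I)\ge(2J/I)^{1/7}$ and $\kappa\ge I^2/9$.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:mc}}

By concavity, $\cell(j)=\{\mu:d_{j-1}\mu\ge0\ge d_j\mu\}$, where conditions involving $d_0$ or $d_J$ are omitted.

\begin{proof}[Proof of Theorem~\ref{thm:mc}(a)]
Necessity holds for every $\theta\ge0$, as before. For sufficiency we use the following consequence of Lemma~1 in DELZ: under the present hypotheses, an inconsistent pair violates \eqref{eq:support} for some monotone $p$. Reversing the orders of both states and actions preserves the class of problems, so we may assume that $p$ is increasing.

Put $q_j=\max_{\mu\in\cell(j)}p\mu$ for $j\in A_+$, and $q_j=p(I)$ otherwise. Then $p\mu_0>q\nu_0$. For $j\in A_+$ with $j>1$, the cell of $j$ is nonempty and $d_{j-1}$ is increasing, so $d_{j-1}(I)\ge0$. In particular, $q_J=p(I)=\max_jq_j$.

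Let $j\in A_+$ with $j<J$, and let $\mu$ be a belief with $d_j\mu\le0$. Move $\mu$ along the segment toward the point mass at $I$, stopping when $d_j\mu=0$ or when the point mass is reached. The final belief lies in $\cell(j)$, and $p\mu$ does not fall along the way. Thus $d_j\mu\le0$ implies $p\mu\le q_j$. Farkas' lemma gives $p\le q_j+\lambda_{j,j+1}d_j$ for some $\lambda_{j,j+1}\ge0$. For $j\notin A_+$, the multiplier $0$ works.

After subtracting $q_J$ from $p$ and $q$, we have a point of $D_\prec$, for the natural order, at which $\Phi>0$ and all nonadjacent multipliers vanish. The extreme-ray argument in the proof of Theorem~\ref{thm:closed} applies unchanged once those coordinates are deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}(b)]
Each cell is defined by at most $I+2$ inequalities in dimension $I-1$, and each of its edges is determined by $I-2$ binding ones. A cell therefore has at most $\binom{I+2}{4}$ edges, and Observation~\ref{obs:edges} gives the first upper bound. The second follows by counting the inequalities in part (a). Using the first when $J\ge I$ and the second when $I\ge J$ gives $\log\Nmc(I,J)=O(m\log\bar m)$.

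For the lower bounds, let $\nu_0$ be uniform and let
\[
d_j(\omega)=\omega-c_j+\varepsilon f_j(\omega),\qquad w<c_1<\dots<c_{J-1}<w+1,
\]
where the integer $w\in\{1,\dots,I-1\}$ and the functions $f_j$ are chosen below. Any $f_j$ left unspecified is zero. For all small $\varepsilon>0$, the problem is monotone and concave and the pair is strict.

We apply Lemma~\ref{lem:cert} with $T_j=\{j+1\}$ for $j<J$ and $T_J=\emptyset$. Thus $V_j=\spn\{1,\omega+\varepsilon f_j\}$ for $j<J$. When $d_j\mu=0$, the best responses are exactly $j$ and $j+1$. So condition (i) holds for $j<J$ whenever $S_j$ contains a state at most $w$ and a state above $w$. It holds for $J$ whenever $S_J$ is nonempty and lies above $w$.

\emph{First construction.}
Let $w=1$ and $n=\lfloor(J-1)/(I-2)\rfloor$, which we may assume is positive. Assign distinct actions $j(k,t)<J$ to the pairs $(k,t)\in\{2,\dots,I-1\}\times\{1,\dots,n\}$. Let $f_{j(k,t)}$ equal $0$ at states $1$ and $I$, equal $t$ at state $k$, and equal $n+1$ elsewhere.

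Choose one $t_k$ for each $k$, let $A'$ consist of the actions $j(k,t_k)$, and put $\ell_j=\omega+\varepsilon f_j$. Then $p(1)=1$, $p(I)=I$, $p(k)=k+\varepsilon t_k$, and $S_{j(k,t_k)}=\{1,k,I\}$. A function $p'$ as in (ii) is an affine function of $p$ on each of these sets. These affine functions agree at states $1$ and $I$, so they coincide, which proves (ii). Since every choice has the same values at $1$ and $I$, different choices give different facets. There are $n^{I-2}$ of them.

\emph{A formula for the remaining constructions.}
From now on $f_1=0$ and $\ell_1(\omega)=\omega$. For an action $1<j<J$ and states $\sigma_j<\tau_j$, put
\[
\ell_j(\omega)=\frac{\omega+\varepsilon f_j(\omega)+\varepsilon\sigma_j\tau_j}{1+\varepsilon(\sigma_j+\tau_j)}.
\]
This is a constant plus a positive multiple of $d_j$. The difference $\ell_j(\omega)-\omega$ has the sign of $f_j(\omega)-(\sigma_j+\tau_j)\omega+\sigma_j\tau_j$. That expression equals $(\omega-\sigma_j)(\omega-\tau_j)$ if $f_j(\omega)=\omega^2$. It is positive if $f_j(\omega)=2I^2$ and negative if $f_j(\omega)=-I^2$.

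\emph{Second construction.}
Let $n=\lfloor(I-1)/(2J-3)\rfloor$, again assumed positive, and let $w=1+n(J-2)$. Divide the states $2,\dots,w$ into sets $L_2,\dots,L_{J-1}$ of size $n$. Divide the next $n(J-2)$ states into sets $R_2,\dots,R_{J-1}$ of size $n$. The remaining states form a set $U$ of size at least $n$. For $1<j<J$, let $f_j(\omega)=\omega^2$ on $L_j\cup R_j$ and $f_j(\omega)=2I^2$ elsewhere.

Choose $\sigma_j\in L_j$, $\tau_j\in R_j$, and $\tau\in U$. Let $A'=A$ and $\ell_J\equiv\tau$. The sign computation gives
\[
1\in S_1,\qquad S_1\cap S_j=\{\sigma_j,\tau_j\}\ \ (1<j<J),\qquad S_J=\{\tau,\dots,I\},\qquad S_1\cap S_J=\{\tau\}.
\]
Hence (i) holds. For (ii), subtract from $p'$ a member of $\spn\{1,p\}$ so that it vanishes on $S_1$. On $S_j$, for $1<j<J$, it is an affine function of the strictly increasing function $d_j$ and has two zeros. On $S_J$ it is constant and has a zero. So it vanishes everywhere. The sets $S_j$ reveal all choices, which gives $n^{2J-3}$ facets.

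\emph{Third construction.}
Let $3\le h\le\min\{J,I-1\}$, $w=h-1$, and $A'=\{1,\dots,h-1\}$. For $1<j<h$, let $f_j(\omega)=\omega^2$ for $\omega\ge h$, let $f_j(j)=-I^2$, and let $f_j=2I^2$ elsewhere. Choose $\sigma_j\in\{h,\dots,I-1\}$ and put $\tau_j=\sigma_j+1$. Then
\[
S_1=\{1\}\cup\{h,\dots,I\},\qquad S_j=\{j,\sigma_j,\sigma_j+1\}\quad(1<j<h).
\]
Conditions (i) and (ii) hold as in the second construction, so there are at least $(I-h)^{h-2}$ facets.

\emph{The uniform bound.}
If $m\ge12$, the third construction with $h=\lfloor m/2\rfloor$ gives at least $(I/2)^{m/4}\ge I^{m/12}$ facets. If $m<12$, every full-dimensional $\M$ has at least $I\ge I^{m/12}$ facets. When $J\le I^2$, we have $I^{m/12}\ge\bar m^{m/24}$. When $J>I^2$, we have $\lfloor(J-1)/(I-2)\rfloor\ge\sqrt J$, and the first construction gives at least $J^{(I-2)/2}\ge\bar m^{m/6}$ facets.
\end{proof}

\end{document}
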